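\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{On dual $F$-signature and a monotone sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, up to a negligible error, the sequence defining the dual $F$-signature is nondecreasing. This gives a short proof of Sannai's characterizations of regular, strongly $F$-regular, $F$-rational and Gorenstein rings, over any $F$-finite residue field and without Hilbert--Kunz theory.
\end{abstract}

\maketitle

\section{Introduction}

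Let $(R,\m,k)$ be a reduced $F$-finite Noetherian local ring of characteristic $p>0$ and dimension $d$. We write $q=p^e$, $\alpha=\log_p[k:k^p]$ and $\gamma=d+\alpha$, and denote by $F^e_*$ restriction of scalars along the $e$-th power of Frobenius. By a theorem of Kunz \cite{Ku1}, freeness of $F_*R$ is equivalent to regularity. The $F$-signature, which originates in \cite{SV} and \cite{HL}, is the asymptotic proportion of $F^e_*R$ that is free. Huneke and Leuschke \cite{HL} proved that the value $1$ detects regularity, Aberbach and Leuschke \cite{AL} that positivity detects strong $F$-regularity, and Tucker \cite{Tu} that the limit exists. To reach $F$-rationality as well, Sannai \cite{Sa} counted quotients in place of direct summands.

\begin{defi}
For a nonzero finitely generated $R$-module $M$, let $b_q(M)$ be the largest $n$ for which $F^e_*M$ maps onto $M^{\oplus n}$. The \emph{dual $F$-signature} of $M$ is
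\[
s(M)=\limsup_{e\to\infty}\frac{b_q(M)}{q^{\gamma}}.
\]
\end{defi}

Surjections onto free modules split, so $s(R)$ is the $F$-signature. Our purpose is to give a simple proof of the following result \cite[Theorem 1.2]{Sa}.

\begin{thm}[Sannai]\label{main}
Suppose that $R$ is Cohen--Macaulay, with canonical module $\omega$.
\begin{enumerate}
\item $R$ is regular $\iff s(R)=1\iff s(\omega)=1$.
\item $R$ is strongly $F$-regular $\iff s(R)>0$.
\item $R$ is $F$-rational $\iff s(\omega)>0$.
\item $s(\omega)\ge s(R)$.
\item If $s(\omega)>0$, then $R$ is Gorenstein $\iff s(\omega)=s(R)$.
\end{enumerate}
\end{thm}

The original proof relies on a substantial theorem for each part except (4). Part (1) uses that Hilbert--Kunz multiplicity one forces regularity \cite{WY}, part (2) is quoted from \cite{AL}, and part (5) uses the rank formula of \cite{Tu}. Part (3) combines the positivity theorem of Hochster and Yao \cite{HoY} with a general position argument, for which $k$ is assumed infinite. Later, Polstra and Tucker \cite{PT} simplified the theory of $s(R)$. Smirnov and Tucker \cite{ST1} proved (3) for every $k$ and showed that $s(\omega)$ is a limit. Their proof uses uniform convergence of Hilbert--Kunz functions, semicontinuity on a Grassmannian, and an intricate theorem of linear algebra. Building on that work, they recently proved convergence for all modules \cite{ST2}.

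We use none of these results. The idea is to count only the surjections $F^e_*M\to M^{\oplus n}$ that remain surjective on $F^e_*(cM)$, for a fixed nonzerodivisor $c$. This changes the count by $O(q^{\gamma-1})$. For a suitable $c$, the new count divided by $q^\gamma$ is \emph{nondecreasing}. So the limit exists, and it is positive as soon as one such surjection exists. Parts (2) and (3) are the cases $M=R$ and $M=\omega$ of this statement, and the other parts follow in a few lines each.

\begin{rem}
Apart from textbook commutative algebra, the proof needs only the facts in Section 2: two theorems of Kunz and the basic properties of $\omega$.
\end{rem}

\begin{rem}
Several ideas below are borrowed. The closest earlier work is \cite{PT}, which obtains existence and positivity of $s(R)$ by comparing $F_*R$ with a free module of the same rank. Lemma \ref{drop} is Hashimoto's argument \cite[\S2]{Ha}, given there for direct summands; for free targets compare \cite[Lemma 2.1]{PT}. Perturbing by a fixed element is familiar from the $F$-signature of pairs \cite{BST}, and the squaring in Lemma \ref{mono} is the usual device from the construction of test elements \cite{HH}. The criterion for $F$-rationality that we reprove along the way is due to V\'elez \cite{Ve}. The last step of Theorem \ref{reg} follows \cite{WY,HuY}, and Lemma \ref{dual} and Proposition \ref{gor} adapt arguments of \cite{Sa}. What is new, to our knowledge, is the exact monotonicity in Lemma \ref{mono} and the resulting proof of Theorem \ref{limit}.
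\end{rem}

\section{Preliminary}

From now on $R$ is also Cohen--Macaulay, and all modules are finitely generated. Let $R^\circ$ be the set of nonzerodivisors. The total ring of fractions $K$ is the product of the residue fields at the minimal primes. We write $l$ for length and $\mu$ for the minimal number of generators. A \emph{parameter ideal} is an ideal generated by a full system of parameters.

The ring $R$ is \emph{strongly $F$-regular} if for each $c\in R^\circ$ there are $e\geq1$ and an $R$-linear map $F^e_*R\to R$ sending $F^e_*c$ to $1$. The tight closure $I^*$ of an ideal $I$ consists of the elements $z$ for which there is $c\in R^\circ$ with $cz^q\in I^{[q]}$ for all large $q$. The ring is \emph{$F$-rational} if $J^*=J$ for every parameter ideal $J$.

\begin{thm}[Kunz]\label{kunz}
\leavevmode
\begin{enumerate}
\item \cite{Ku1} $R$ is regular if and only if $F_*R$ is free.
\item \cite[Proposition 2.3]{Ku2} For every prime $\mathfrak p$ with residue field $\kappa$, one has $[\kappa:\kappa^p]=p^{\alpha+\dim R/\mathfrak p}$.
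\end{enumerate}
\end{thm}

Since $R$ is equidimensional, (2) gives, for every module $M$,
\begin{equation}\label{rank}
K\otimes F^e_*M\cong (K\otimes M)^{\oplus q^\gamma}.
\end{equation}
The functor $F^e_*$ multiplies lengths by $q^\alpha$, and $IF^e_*M=F^e_*(I^{[q]}M)$ for every ideal $I$. Also $\m^{tq}\subseteq\m^{[q]}$ if $\m$ has $t$ generators. The Hilbert--Samuel polynomial therefore gives, for every nonzero module $T$,
\begin{equation}\label{growth}
\mu(F^e_*T)=q^\alpha\, l(T/\m^{[q]}T)=O(q^{\alpha+\dim T}).
\end{equation}

A canonical module $\omega$ exists by \cite{Ga}. Put $X^\vee=\Hom_R(X,\omega)$. The following facts are in \cite[\S3.3]{BH}.

\begin{prop}\label{can}
\leavevmode
\begin{enumerate}
\item The functor $(-)^\vee$ is a duality on maximal Cohen--Macaulay modules, and $(F^e_*R)^\vee\cong F^e_*\omega$ as $F^e_*R$-modules.
\item Let $J$ be a parameter ideal. For $X$ maximal Cohen--Macaulay, $X^\vee/JX^\vee$ is naturally the Matlis dual of $X/JX$ over $R/J$.
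\item The module $\omega$ is indecomposable, and $K\otimes\omega\cong K$. The ring $R$ is Gorenstein if and only if $\omega\cong R$.
\end{enumerate}
\end{prop}

\section{The dual $F$-signature}

Let $M$ be a module with $K\otimes M\ne0$, for instance $R$ or $\omega$.

\begin{defi}
For $c\in R^\circ$, let $b_q(M;c)$ be the largest $n$ for which some $R$-linear map $\phi\colon F^e_*M\to M^{\oplus n}$ satisfies $\phi(F^e_*(cM))=M^{\oplus n}$.
\end{defi}

By \eqref{rank} we have $b_q(M;c)\le b_q(M;1)=b_q(M)\le q^\gamma$.

\begin{lem}\label{drop}
For each $c\in R^\circ$ we have $b_q(M)-b_q(M;c)=O(q^{\gamma-1})$.
\end{lem}

\begin{proof}
Take a surjection $\phi\colon F^e_*M\to M^{\oplus n}$ with $n=b_q(M)$, and put
\[
Q=M^{\oplus n}/\phi(F^e_*(cM)).
\]
The images of the $n$ summands generate $Q$. Over a local ring every generating set contains a minimal one, so at most $\mu(Q)$ of the summands already generate $Q$. Compose $\phi$ with the projection that deletes these summands. The composite is surjective on $F^e_*(cM)$, so $b_q(M;c)\ge n-\mu(Q)$.

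Now $Q$ is a quotient of $F^e_*(M/cM)$, and $M/cM$ is zero or has dimension less than $d$. Hence $\mu(Q)=O(q^{\gamma-1})$ by \eqref{growth}.
\end{proof}

\begin{lem}\label{mono}
There is $c_0\in R^\circ$ such that $b_{pq}(M;c_0)\ge p^\gamma\, b_q(M;c_0)$ for all $q$.
\end{lem}

\begin{proof}
Clearing denominators in \eqref{rank}, we find a map $\psi\colon F_*M\to M^{\oplus p^\gamma}$ whose cokernel is killed by some $u\in R^\circ$. Put $c_0=u^2$. Since $p\ge2$,
\[
\psi(F_*(c_0M))\supseteq\psi(F_*(u^pM))=u\,\psi(F_*M)\supseteq (c_0M)^{\oplus p^\gamma}.
\]
So if $\phi\colon F^e_*M\to M^{\oplus n}$ is surjective on $F^e_*(c_0M)$, then the composite
\[
F^{e+1}_*M\xrightarrow{\ F^e_*\psi\ }(F^e_*M)^{\oplus p^\gamma}\xrightarrow{\ \phi\oplus\dots\oplus\phi\ }M^{\oplus np^\gamma}
\]
is surjective on $F^{e+1}_*(c_0M)$.
\end{proof}

\begin{thm}\label{limit}
For every $c\in R^\circ$, including $c=1$,
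\[
s(M)=\lim_{e\to\infty}\frac{b_q(M;c)}{q^\gamma}=\sup_q\frac{b_q(M;c_0)}{q^\gamma}\le1 .
\]
Moreover, the following are equivalent.
\begin{enumerate}
\item[(a)] $s(M)>0$.
\item[(b)] For each $c\in R^\circ$, we have $b_q(M;c)\ge1$ for all large $q$.
\item[(c)] For each $c\in R^\circ$, we have $b_q(M;c)\ge1$ for some $q$.
\end{enumerate}
\end{thm}

\begin{proof}
The sequence $b_q(M;c_0)/q^\gamma$ is at most $1$ and is nondecreasing by Lemma \ref{mono}, so it converges to its supremum. By Lemma \ref{drop}, changing $c$ alters the terms by $O(1/q)$. This proves the formula. Its first equality gives (a)$\Rightarrow$(b), the implication (b)$\Rightarrow$(c) is trivial, and the supremum gives (c)$\Rightarrow$(a).
\end{proof}

We now deduce Theorem \ref{main}, beginning with part (2).

\begin{cor}
$R$ is strongly $F$-regular if and only if $s(R)>0$.
\end{cor}

\begin{proof}
The inequality $b_q(R;c)\ge1$ says that $\phi(F^e_*(cr))=1$ for some $\phi\colon F^e_*R\to R$ and some $r\in R$. After composing $\phi$ with multiplication by $F^e_*r$, we may take $r=1$. Thus, for $M=R$, the equivalent conditions (b) and (c) of Theorem \ref{limit} express strong $F$-regularity.
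\end{proof}

For $M=\omega$, duality turns the surjections into injections.

\begin{lem}\label{dual}
Let $J$ be a parameter ideal and $c\in R^\circ$. Then $b_q(\omega;c)\ge n$ if and only if there are $r_1,\dots,r_n\in R$ such that the map
\[
(R/J)^{\oplus n}\longrightarrow F^e_*(R/J^{[q]}),\qquad (z_i)\longmapsto F^e_*\Bigl(c\sum r_iz_i^q\Bigr)
\]
is injective. In particular,
\[
b_q(\omega;c)\ge1\iff\{z\in R\mid cz^q\in J^{[q]}\}=J.
\]
\end{lem}

\begin{proof}
By Proposition \ref{can}(1), the maps $\phi\colon F^e_*\omega\to\omega^{\oplus n}$ are exactly the duals of the maps $R^{\oplus n}\to F^e_*R$, $(z_i)\mapsto F^e_*(\sum r_iz_i^q)$. Replacing each $r_i$ by $cr_i$ replaces $\phi$ by $\phi\circ F^e_*c$, whose image is $\phi(F^e_*(c\omega))$. By Nakayama's lemma, $\phi\circ F^e_*c$ is surjective if and only if it is so modulo $J$. By Proposition \ref{can}(2), this holds if and only if the displayed map is injective. For $n=1$, if some $r_1$ gives an injection, then so does $r_1=1$.
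\end{proof}

The next proposition gives parts (4) and (5).

\begin{prop}\label{gor}
We have $s(\omega)\ge s(R)$, with equality if $R$ is Gorenstein. If $R$ is not Gorenstein, then
\[
s(\omega)\ge\Bigl(1+\frac1{\mu(\omega)}\Bigr)s(R).
\]
In particular, $s(\omega)=s(R)>0$ forces $R$ to be Gorenstein.
\end{prop}

\begin{proof}
Put $a=b_q(R)$. Then $R^{\oplus a}$ is a direct summand of $F^e_*R$, and dualizing gives $F^e_*\omega\cong\omega^{\oplus a}\oplus Y$ for some $Y$. Hence $s(\omega)\ge s(R)$. If $R$ is Gorenstein, then $\omega\cong R$ and equality holds.

Suppose $R$ is not Gorenstein. Since $K\otimes\omega\cong K$, there is a map $\theta\colon\omega\to R$ whose image contains some $c\in R^\circ$. Put $n=b_q(R;c)$, and choose $\phi\colon F^e_*R\to R^{\oplus n}$ surjective on $F^e_*(cR)$. Then
\[
\phi\circ F^e_*\theta\colon\ \omega^{\oplus a}\oplus Y\longrightarrow R^{\oplus n}
\]
is surjective. As $\omega$ is indecomposable and not isomorphic to $R$, every map $\omega\to R$ has image in $\m$. By Nakayama's lemma, $Y$ alone maps onto $R^{\oplus n}$, and therefore onto $\lfloor n/\mu(\omega)\rfloor$ copies of $\omega$. Thus
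\[
b_q(\omega)\ge b_q(R)+\bigl\lfloor b_q(R;c)/\mu(\omega)\bigr\rfloor .
\]
Divide by $q^\gamma$ and apply Theorem \ref{limit}.
\end{proof}

Next comes part (1).

\begin{thm}\label{reg}
The conditions that $R$ is regular, that $s(R)=1$, and that $s(\omega)=1$ are equivalent.
\end{thm}

\begin{proof}
If $R$ is regular, then $F^e_*R$ is free of rank $q^\gamma$, so $s(R)=1$. If $s(R)=1$, then $s(\omega)=1$ because $s(R)\le s(\omega)\le1$.

Suppose $s(\omega)=1$. By Theorem \ref{limit}, $b_q(\omega)=q^\gamma+o(q^\gamma)$. Choose a parameter ideal $J\subseteq\m^{[p]}$ and put $N=F^e_*(R/J^{[q]})$. Since $R$ is Cohen--Macaulay, $l(N)=q^\gamma\, l(R/J)$. By Lemma \ref{dual}, $N$ has a submodule $L\cong(R/J)^{\oplus b_q(\omega)}$, and so $l(N/L)=o(q^\gamma)$.

Fix an ideal $I\supseteq J$. The module $IN/IL$ is a quotient of $(N/L)^{\oplus\mu(I)}$, so
\[
l(N/IN)-l(L/IL)=l(N/L)-l(IN/IL)=o(q^\gamma).
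\]
Here $l(N/IN)=q^\alpha\, l(R/I^{[q]})$ and $l(L/IL)=b_q(\omega)\,l(R/I)$. Therefore
\[
\lim_{e\to\infty} \frac{l(R/I^{[q]})}{q^d}=l(R/I).
\]
Applying this to $I=\m^{[p]}$ and then to $I=\m$, we get
\[
l(R/\m^{[p]})=\lim_{e\to\infty}\frac{l(R/\m^{[pq]})}{q^d}=p^d .
\]
Hence there is a surjection $R^{\oplus p^\gamma}\to F_*R$. By \eqref{rank} it becomes bijective over $K$, so it is injective. Thus $F_*R$ is free and $R$ is regular.
\end{proof}

It remains to prove part (3).

\begin{thm}
$R$ is $F$-rational if and only if $s(\omega)>0$.
\end{thm}

\begin{proof}
For a parameter ideal $J$ and $c\in R^\circ$, consider the ideals
\[
J_q=\{z\in R\mid cz^q\in J^{[q]}\}\supseteq J .
\]
By Lemma \ref{dual}, $b_q(\omega;c)\ge1$ if and only if $J_q=J$.

If $s(\omega)>0$, then for any $J$ and $c$ we have $J_q=J$ for all large $q$, by Theorem \ref{limit}. Hence $J^*=J$.

Conversely, let $R$ be $F$-rational, and fix $J$ and $c$. If $z\in J_{pq}$, then $(cz^q)^p\in(J^{[q]})^{[p]}$, so $cz^q\in(J^{[q]})^*=J^{[q]}$. Thus $J_{pq}\subseteq J_q$. Since $R/J$ has finite length, this descending chain stabilizes, and its stable value lies in $J^*=J$. So $b_q(\omega;c)\ge1$ for some $q$, and $s(\omega)>0$ by Theorem \ref{limit}.
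\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{eg}
Let $k$ be perfect of characteristic $p\ne3$, and let $R=k[[x^3,x^2y,xy^2,y^3]]$. Then $\mu(\omega)=2$, and by \cite[Example 3.17]{Sa} we have $s(R)=1/3$ and $s(\omega)=1/2$. So the lower bound in Proposition \ref{gor} can be attained.
\end{eg}

\section{Questions}

If $R$ is not $F$-rational, then Theorem \ref{limit} shows that $b_q(\omega;c_0)=0$ for all $q$. Lemma \ref{drop} then gives $b_q(\omega)=O(q^{\gamma-1})$, but our monotone sequence says nothing more. In \cite[\S4]{Sa}, Sannai conjectures that for $F$-injective $R$ there is an integer $i$ such that $\limsup b_q(\omega)/q^{i+\alpha}$ is finite and positive.

\begin{ques}
For an $F$-injective ring, is there a variant of Lemma \ref{mono} that detects the exact order of growth of $b_q(\omega)$?
\end{ques}

\end{document}
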